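\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Orientable Strong Embeddings via Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Orientable Strong Embedding Conjecture, a topological strengthening of the Cycle Double Cover Conjecture, asserts that every $2$-connected graph embeds in an orientable surface so that all faces are bounded by cycles. We prove it for all large graphs of linear connectivity: for every $\alpha>0$, it holds for every $\alpha n$-connected graph on $n\ge n_0(\alpha)$ vertices. In particular, it holds for almost all graphs. We also show that the corresponding statement for $2$-connected graphs of linear minimum degree is equivalent to the full conjecture.
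\end{abstract}

\noindent
{\bf Keywords:} cycle double cover, strong embedding, closed $2$-cell embedding, orientable surface, frame.

\section{Introduction and definitions}

Graphs are finite and simple, and a \textit{cycle} is a connected $2$-regular graph. A \textit{cycle double cover} (CDC) is a family of cycles covering each edge exactly twice. An embedding in a closed surface is \textit{strong} (also called circular, or closed $2$-cell) if each face is an open disc bounded by a cycle. For background on embeddings see \cite{MT}.

The face boundaries of a strong embedding form a CDC. In 2026 OpenAI proved that every bridgeless graph has a CDC; see the expositions \cite{Ge,Oum}. The following stronger statement remains open. Without the word ``orientable'' it goes back to Haggard \cite{Ha}, and that version is open too.

\begin{con}[Jaeger \cite{Ja}]\label{c:main}
Every $2$-connected graph has a strong embedding in an orientable surface.
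\end{con}

Two difficulties separate a CDC from such an embedding. First, the cycles need not have coherent orientations. Second, if a vertex has degree at least four, then pasting discs onto the cycles may produce several cones touching at this vertex instead of a surface. The second difficulty is present even in $4$-edge-connected graphs, where a CDC has long been known to exist \cite{Ja}.

Strong embeddings are known to exist for $2$-connected graphs with no $K_5$-minor \cite{Zh}, with no $V_8$-minor \cite{RZ}, or of small genus \cite{Zha}. Ellingham and Zha \cite{EZ} proved Conjecture \ref{c:main} for projective-planar cubic graphs; see \cite{WAN} for recent related work. All these classes are sparse. For dense graphs we are aware only of results on special families, such as complete graphs and regular bipartite graphs. Our main result is the following.

\begin{thm}\label{main}
For every $\alpha>0$ there is $n_0$ such that every $\alpha n$-connected graph on $n\ge n_0$ vertices has a strong embedding in an orientable surface.
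\end{thm}

A graph in which any two vertices have $k$ common neighbors is $k$-connected, and a connected vertex-transitive graph of degree $r$ has connectivity at least $2r/3$ \cite{Wa}. Hence we obtain

\begin{cor}
Fix $\alpha,p\in(0,1)$. Conjecture \ref{c:main} holds\\
(i) for the random graph $G(n,p)$ with probability tending to $1$, and thus for almost all graphs;\\
(ii) for all large $n$-vertex graphs of minimum degree at least $(1/2+\alpha)n$;\\
(iii) for all large connected vertex-transitive $n$-vertex graphs of degree at least $\alpha n$.
\end{cor}

We do not settle Conjecture \ref{c:main}, and Theorem \ref{main} says nothing about cubic graphs. However, Theorem \ref{t:degree} shows that its hypothesis cannot be relaxed to $2$-connectivity and linear minimum degree without proving the whole conjecture.

Our starting point is the method of Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite{FHH}, who build on H\"aggkvist and Markstr\"om \cite{HM}. They obtain a CDC of a cubic graph from a spanning subgraph, a Kotzig-frame, whose long cycles take up all remaining edges. We develop frames for graphs of large degree, keeping track of the surface around each vertex.

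\begin{definition}\label{d:cover}
Replace each edge of a graph $H$ by two opposite arcs.\\
{\bf (a)} An oriented double cover of $H$ is a partition $\F$ of these arcs into directed cycles, called faces. Faces of length $2$ are allowed.\\
{\bf (b)} The rotation at a vertex $v$ is the permutation $\pi_v$ of $N_H(v)$ with $\pi_v(u)=w$ whenever $(u,v),(v,w)$ are consecutive arcs of a face.\\
{\bf (c)} $\F$ is a face system if every rotation has exactly one orbit.
\end{definition}

Let $H$ be connected with minimum degree at least $2$. Then a face system of $H$ has no face of length $2$. Its rotations define an embedding in an orientable surface whose facial walks are exactly the members of $\F$ \cite{MT}. So the face systems of $H$ correspond to its orientable strong embeddings.

\begin{definition}\label{d:frame}
A $(t,\eta)$-frame of an $n$-vertex graph $G$ consists of a spanning subgraph $F$ with a face system $\F$, a partition of $V(G)$ into at most $t$ sets $V_1,V_2,\dots$, and pairwise disjoint sets $\F_{ij}\subseteq\F$, $i\le j$, such that\\
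(i) every face in $\F_{ij}$ contains $V_i\cup V_j$, and\\
(ii) $|\F_{ij}|\ge\min\{\eta n,|V_i|,|V_j|\}$.
\end{definition}

\begin{thm}\label{t:frame}
For every $\eta>0$, every sufficiently large graph which has a $(t,\eta)$-frame for some $t$ has a face system.
\end{thm}

Section 2 provides three operations on faces. Theorem \ref{t:frame} is proved in Section 3, and in Section 4 we construct a frame in every large graph of linear connectivity. Setting aside a structure which later takes up an arbitrary remainder is also the idea behind the absorbing method \cite{RRS}.

\section{Face systems and alternating cycles}

A \textit{signed set} is a set $S$ of vertices, each labeled $+$ or $-$. A directed cycle \textit{alternates on $S$} if it meets $S$ and the signs of its vertices in $S$ alternate cyclically. These vertices cut it into directed paths, called \textit{segments}. A segment is \textit{positive} if it runs from $+$ to $-$, and \textit{negative} otherwise. The next two lemmas use the classical alternating coloring of even cycles, in the oriented form which goes back to Tutte \cite{Tu}.

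\begin{lemma}\label{l:glue}
Let $\A,\B$ be disjoint subsets of an oriented double cover, each consisting of pairwise vertex-disjoint faces. Let $S$ be the set of vertices lying both on a face of $\A$ and on a face of $\B$. Suppose that $S$ is signed so that every face of $\A\cup\B$ alternates on $S$.

Then $\A\cup\B$ can be replaced by other faces with the following effect. For $v\notin S$, the rotation $\pi_v$ is unchanged. For $v\in S$, the values of $\pi_v$ at the predecessors of $v$ in $\A$ and in $\B$ are exchanged. In particular, if these predecessors lie in different orbits, then the two orbits merge.
\end{lemma}

\begin{proof}
Let $D_1$ consist of the positive segments of $\A$ and the negative segments of $\B$, and let $D_2$ consist of all other segments. In each $D_i$, every vertex of $S$ has one incoming and one outgoing arc, one from $\A$ and the other from $\B$. A vertex outside $S$ lies on at most one segment. Thus $D_1$ and $D_2$ are unions of vertex-disjoint directed cycles, and these cycles are the required faces.
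\end{proof}

We call this operation \textit{gluing} $\B$ to $\A$. Note that the union of oriented double covers of edge-disjoint graphs is an oriented double cover of their union. We regard a matching as being covered by faces of length $2$.

\begin{lemma}\label{l:stack}
Let $Z_1,\dots,Z_k$, $k\ge2$, be edge-disjoint cycles, each with a direction, which contain a signed set $S$ and alternate on it. Suppose that $V(Z_i)\cap V(Z_{i+1})=S$ for all $i$ modulo $k$. Then their union has an oriented double cover containing $Z_1,\dots,Z_k$ such that\\
(i) for $v\in S$, the rotation $\pi_v$ has one orbit;\\
(ii) for $v\notin S$, the two neighbors of $v$ on any $Z_i$ through $v$ form an orbit;\\
(iii) if all $Z_i$ visit $S$ in the same cyclic order, then the other faces are $Z_1',\dots,Z_k'$, where $S\subseteq V(Z_i')\subseteq V(Z_i)\cup V(Z_{i+1})$.
\end{lemma}

\begin{proof}
Let $Z_i'$ consist of the reversed positive segments of $Z_i$ and the reversed negative segments of $Z_{i+1}$. This is a union of vertex-disjoint directed cycles, and it is a single cycle under the assumption of (iii). Together with the $Z_i$, these cycles use every arc once.

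Let $a_i$ and $b_i$ be the predecessor and the successor of $v$ on $Z_i$. Then $\pi_v(a_i)=b_i$. Moreover, $\pi_v(b_i)$ equals $a_{i+1}$ if $v$ has sign $+$, equals $a_{i-1}$ if $v$ has sign $-$, and equals $a_i$ if $v\notin S$. This gives (i) and (ii).
\end{proof}

In particular, a union of at least two edge-disjoint Hamilton cycles of a bipartite graph has a face system containing all of them.

\begin{lemma}\label{l:star}
Let $C$ be a face of a face system of $H$. Add new edges from a vertex $v$ to vertices of $C$, where either $v\in V(C)$, or $v\notin V(H)$ and at least two edges are added. Then the resulting graph has a face system which retains all faces other than $C$. If $v\notin V(H)$, then each path of $C$ between consecutive neighbors of $v$ forms a face together with $v$.
\end{lemma}

\begin{proof}
Draw the new edges inside the disc bounded by $C$. Each chord, or subdivided chord, divides a face into two directed cycles and is inserted into the rotation at both of its ends.
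\end{proof}

\section{Dense pairs and frames}

An \textit{$(\varepsilon,d)$-pair of size $m$}, where $0<\varepsilon,d<1$, is a bipartite graph with sides $X,Y$ of size $m$ and minimum degree at least $dm$, such that $e(X',Y')\ge d|X'||Y'|$ for all $X'\subseteq X$, $Y'\subseteq Y$ with $|X'|,|Y'|\ge\varepsilon m$. If $d\ge\varepsilon$, such a graph is connected. The definition also gives:
\begin{quote}
$(*)$ Deleting the edges of a graph of maximum degree at most $\varepsilon dm/2$ from an $(\varepsilon,d)$-pair of size $m$ leaves an $(\varepsilon,d/2)$-pair.
\end{quote}
The next lemma is a standard consequence of Szemer\'edi's regularity lemma; see \cite{KS}.

\begin{lemma}\label{l:pair}
For all $c,\varepsilon,\delta\in(0,1)$ there is $\rho>0$ such that, for large $n$, every graph with at most $n$ vertices and at least $cn^2$ edges contains an $(\varepsilon,c/2)$-pair of size between $\rho n$ and $\delta n$.
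\end{lemma}

\begin{proof}
Add isolated vertices to reach order $n$. Let $\varepsilon'$ be much smaller than $c,\varepsilon,\delta$, and take an $\varepsilon'$-regular partition into a bounded number, at least $1/\varepsilon'$, of classes of equal size $m_0$. At most $(c/2+3\varepsilon')n^2$ edges lie outside the regular pairs of density at least $c$, so there is such a pair. On each side, at most $\varepsilon'm_0$ vertices have degree less than $(c-\varepsilon')m_0$. Delete $\lceil\varepsilon'm_0\rceil$ vertices from each side, including these.
\end{proof}

The middle part of the next proof is a bipartite version of an argument of McDiarmid and Yolov \cite{MY}.

\begin{lemma}\label{l:ham}
Let $\Gamma$ be an $(\varepsilon,10\varepsilon)$-pair of size $m\ge2/\varepsilon$. For every sequence of at most $\varepsilon m$ distinct vertices, $\Gamma$ has a Hamilton cycle which visits them in the given order.
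\end{lemma}

\begin{proof}
We may assume that the sequence is nonempty. First we build a path $Q$ through it in the given order. Two vertices on opposite sides are joined by a path of length $3$, using an edge between their unused neighbors. For two vertices on the same side, we first step from one of them to an unused neighbor. If necessary, add a last vertex so that the ends $x,y$ of $Q$ are on opposite sides. Including the sequence itself, at most $4\varepsilon m$ vertices are ever used, so every step is possible.

Put $q=\lceil\varepsilon m\rceil$. The graph $\Gamma'=\Gamma-V(Q)$ has equal sides, minimum degree at least $2q$, and an edge between any two $q$-sets on opposite sides. We claim that it is hamiltonian. Otherwise add edges between the sides as long as it stays non-hamiltonian. The resulting graph has a Hamilton path $v_1\dots v_p$ with nonadjacent ends. Compare the $q$-th neighbor of $v_1$ and the $q$-th neighbor of $v_p$ along this path. We find $q$ neighbors $v_a$ of $v_1$ and $q$ neighbors $v_b$ of $v_p$ such that either always $a<b$ or always $b<a$. In the first case some $v_{a-1}v_{b+1}$ is an edge, and in the second case some $v_{a+1}v_{b+1}$ is an edge. Accordingly,
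$$v_1\dots v_{a-1}\,v_{b+1}\dots v_p\,v_b\dots v_a\,v_1\qquad\text{or}\qquad v_1\dots v_b\,v_p\dots v_{a+1}\,v_{b+1}\dots v_a\,v_1$$
is a Hamilton cycle, a contradiction.

Direct a Hamilton cycle of $\Gamma'$ and write $u^+$ for the successor of $u$. There are neighbors $u$ of $x$ and $w$ of $y$ in $\Gamma'$ such that $u^+w^+$ is an edge. Go from $x$ to $u$, backwards to $w^+$, across to $u^+$, forwards to $w$, and then to $y$. Together with $Q$, this is the required cycle.
\end{proof}

We now show that $\eta n$ long faces can take up any graph on their common vertices, however small $\eta$ is.

\begin{lemma}\label{l:absorb}
Let $\eta\in(0,1)$ and let $n$ be sufficiently large. Let $H$ be a graph on at most $n$ vertices with a face system $\F$, and let $\F'\subseteq\F$ consist of at least $\eta n$ faces, all containing a vertex set $U$. If $J$ is a graph on $U$ which is edge-disjoint from $H$, then $H\cup J$ has a face system containing $\F\setminus\F'$.
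\end{lemma}

\begin{proof}
We move edges from $J$ to $H$ in steps. Each step uses up one face $C\in\F'$ and retains all other faces. Put $c=\eta^2/100$.

\medskip\noindent
{\bf (i)} Suppose that $J$ has at least $cn^2$ edges. Let $h=\lceil8/c\rceil$ and cut $C$ into intervals of $h$ consecutive vertices, the last one possibly shorter. There are at most $2n/h$ intervals. At most $hn$ edges of $J$ lie inside intervals. Pairs of intervals joined by fewer than $2h$ edges account for at most $4n^2/h\le cn^2/2$ edges. Hence at least $cn^2/(4h^2)$ pairs of intervals are joined by at least $2h$ edges.

In such a pair, label each edge by the sum of the positions of its ends in their intervals. There are at most $2h-1$ labels, so two edges have the same label. These two edges are disjoint, and their ends occur in opposite orders in the two intervals.

In each interval $I$ with at least two vertices, choose two vertices at random. Call the earlier one $I_+$ and the later one $I_-$. Define a graph $J^*$ on these intervals by joining $I$ and $I'$ if both $I_+I'_-$ and $I_-I'_+$ belong to $J$. Each pair considered above is joined with probability at least $h^{-4}$. So for some choice, $J^*$ has at least $c_1n^2$ edges, where $c_1=c/(4h^6)$.

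Put $d=c_1/2$ and $\varepsilon=d/20$. By Lemma \ref{l:pair}, $J^*$ contains an $(\varepsilon,d)$-pair with sides $X,Y$ of size $m\ge\rho n$, where $\rho$ depends only on $\eta$. By $(*)$ and Lemma \ref{l:ham}, this pair contains $k=\lfloor\varepsilon dm/4\rfloor$ edge-disjoint Hamilton cycles. Their union has two vertex-disjoint copies in $J$, on the vertex sets
$$\{I_+:I\in X\}\cup\{I_-:I\in Y\}\qquad\text{and}\qquad\{I_-:I\in X\}\cup\{I_+:I\in Y\}.$$
By Lemma \ref{l:stack}, each copy has a face system with a face through all its vertices. Give $I_+$ the sign $+$ and $I_-$ the sign $-$, for $I\in X\cup Y$. These two faces alternate, and so does $C$. Gluing them to $C$ merges the two orbits at every vertex of the copies. We obtain a face system, and $4mk\ge c_2n^2$ edges have been moved, where $c_2>0$ depends only on $\eta$.

After at most $1/c_2$ such steps, $J$ has fewer than $cn^2$ edges.

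\medskip\noindent
{\bf (ii)} Suppose next that $J$ has a matching $M$ with $|M|\ge\eta n/8$. A theorem of Gallai \cite[Problem 5.17]{Lo} states that the vertices of any graph can be split into two sets, each inducing a subgraph with all degrees even. Apply it to the graph on $M$ in which two edges are adjacent if they cross as chords of $C$. We obtain $M'\subseteq M$ with $|M'|\ge|M|/2$ such that every edge of $M'$ crosses an even number of edges of $M'$.

Sign the ends of $M'$ alternately along $C$. Between the two ends of an edge of $M'$ lies an even number of other ends, so the two ends have opposite signs. We can therefore glue $M'$ to $C$ and obtain a face system. There are at most $cn^2/(\eta n/16)<\eta n/4$ such steps.

\medskip\noindent
{\bf (iii)} Now the ends of a maximal matching form a vertex cover of $J$ of size less than $\eta n/4$. Thus $J$ is an edge-disjoint union of fewer than $\eta n/4$ stars, and we add each of them by Lemma \ref{l:star}.

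\medskip
In total at most $1/c_2+\eta n/2\le\eta n$ faces are used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frame}]
We may assume $\eta<1$. For $i\le j$, let $J_{ij}$ consist of the edges of $G-E(F)$ with one end in $V_i$ and the other in $V_j$. If $|\F_{ij}|\ge\eta n$, add $J_{ij}$ by Lemma \ref{l:absorb}. Otherwise $J_{ij}$ splits into at most $\min\{|V_i|,|V_j|\}\le|\F_{ij}|$ stars, which we add by Lemma \ref{l:star}. Only faces of $\F_{ij}$ are used up, so the pairs $(i,j)$ can be treated one after another.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\alpha<1$. Let $G$ be $\alpha n$-connected of large order $n$. By Theorem \ref{t:frame}, it suffices to find a $(t,\eta)$-frame with $\eta$ depending only on $\alpha$. Set
$$\ell=\lceil2/\alpha\rceil,\qquad L=2\ell+2,\qquad\lambda=2^{-\ell-3}\alpha,\qquad\gamma=\alpha^2/100,$$
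$$d=\frac{\alpha\gamma}{24},\qquad\varepsilon=\frac d{20},\qquad\delta=\min\Big\{\frac{\gamma}{4L},\ \frac{\lambda}{8(\ell+4)}\Big\}.$$
The further constants $\rho,t,\beta,\eta$ will be chosen in this order and depend only on $\alpha$.

\medskip\noindent
{\bf Step 1: red and blue edges.}
By Menger's theorem, any two vertices are joined by at least $\alpha n$ internally disjoint paths. At most $n/\ell\le\alpha n/2$ of them have more than $\ell$ inner vertices. Color each edge red or blue with probability $1/2$, and put each vertex into a set $R$ with probability $\alpha/24$, all independently. By Chernoff's bound, there is an outcome such that

\smallskip\noindent
(a) any two vertices are joined by at least $\lambda n$ internally disjoint red paths with at most $\ell$ inner vertices;\\
(b) $|R|\le\alpha n/12$, and each vertex has at least $\alpha n/3$ blue neighbors, at least $\gamma n$ of them in $R$.

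\medskip\noindent
{\bf Step 2: the partition.}
We successively choose vertex-disjoint blue $(\varepsilon,d)$-pairs with sides $X\subseteq R$ and $Y\subseteq V(G)\setminus R$. Each vertex has at least $\alpha n/3-2|R|\ge\alpha n/6$ blue neighbors outside $R$ and outside the pairs chosen so far. So as long as $\gamma n/2$ vertices of $R$ are uncovered, at least $2dn^2$ blue edges join them to uncovered vertices outside $R$. Lemma \ref{l:pair}, applied to this bipartite graph, gives another pair of size between $\rho n$ and $\delta n$. Being connected, it has one side in $R$ and the other outside $R$. We stop when fewer than $\gamma n/2$ vertices of $R$ are uncovered. The sets $P=X\cup Y$ are the \textit{base clusters}; there are at most $1/\rho$ of them.

Let $v$ be a vertex in no base cluster. It has at least $\gamma n/2$ blue neighbors in the union of the sets $X$. Those sets $X$ in which it has fewer than $\gamma|X|/4$ blue neighbors account for at most $\gamma n/4$ of them. Hence there are at least $\gamma/(4\delta)\ge L$ base clusters for which $v$ has at least $\gamma|X|/4\ge d|X|$ blue neighbors in $X$. Select $L$ of them as the \textit{partners} of $v$.

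Group the vertices outside the base clusters by their sets of partners. From each group of odd size remove one vertex, which forms a \textit{single cluster}. Split the rest of each group into as few nonempty sets as possible of even size at most $\varepsilon\rho n/3$. These are the \textit{small clusters}. The three kinds of clusters partition $V(G)$. Each cluster has at most $2\delta n$ vertices, and their number is bounded by a constant $t$.

\medskip\noindent
{\bf Step 3: many faces through each base cluster and each small cluster.}
Let $k=\lceil\beta n\rceil$, where $\beta>0$ is so small that $(4t+2L+2)k\le\varepsilon d\rho n/2$. We shall choose edge-disjoint blue cycles whose union has maximum degree at most $(4t+2L+2)k$. By $(*)$, the unused edges of a base pair of size $m$ therefore form an $(\varepsilon,10\varepsilon)$-pair at all times. Likewise, each vertex having it as a partner keeps at least $10\varepsilon m$ unused blue edges to its side $X$.

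Let $B=\{b_1,\dots,b_r\}$ be a small cluster, with indices modulo $r$. A \textit{layer} of $B$ in a partner $P=X\cup Y$ is a cycle
$$b_1x_1y_1x_1'\,b_2x_2y_2x_2'\,\dots\,b_rx_ry_rx_r'\,b_1\qquad\text{with }x_i,x_i'\in X,\ y_i\in Y.$$
It has $3r\le\varepsilon m$ vertices in $P$. We choose a cyclic sequence of $Lk$ layers of $B$, first $k$ in the first partner, then $k$ in the second, and so on, such that consecutive layers meet only in $B$.

This can be done greedily. When joining $b_i$ to $b_{i+1}$, we must avoid at most $3\varepsilon m$ vertices of $P$. Among the other vertices, take disjoint sets $X_1,X_2\subseteq X$ of size $\lceil\varepsilon m\rceil$ joined by unused blue edges to $b_i$ and $b_{i+1}$, respectively. All but at most $2\varepsilon m$ vertices of $Y$ have unused edges to both $X_1$ and $X_2$. So a suitable path $x_iy_ix_i'$ exists.

Do this for every small cluster. For each layer $Z$ in a base cluster $P$, use Lemma \ref{l:ham} to choose a Hamilton cycle of the pair on $P$ which visits $V(Z)\cap P$ in the same order as $Z$. Call it the \textit{host} of $Z$. Choose also $k$ further Hamilton cycles of each base pair. A vertex of a base cluster lies on at most $(2t+1)k$ chosen cycles, and a vertex of a small cluster lies on $Lk$, which confirms the degree bound.

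Apply Lemma \ref{l:stack} to the Hamilton cycles of each base cluster. Apply it also to the layers of each small cluster $B$, with $S=B$ signed alternately. Take the union of the resulting covers. At a vertex of a small cluster, the rotation has one orbit. At a vertex of a base cluster, it has one orbit coming from the Hamilton cycles and one more for each layer through the vertex.

Now glue each layer to its host. This is possible because their $3r$ common vertices are even in number and occur in the same cyclic order on both. At each of these vertices, the orbit of the layer merges with the orbit containing the Hamilton cycles. In the end we have a face system of a subgraph spanning all base clusters and small clusters. The following faces are still intact:

\smallskip\noindent
-- for each base cluster $P$, $k$ faces with vertex set $P$;\\
-- for each small cluster $B$ and each partner $P$, $k-1$ faces which contain $B$ and lie in $B\cup P$ (Lemma \ref{l:stack}(iii)).

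\smallskip\noindent
We call them the \textit{spare faces} of $P$ and of $B$, respectively. Each of the listed sets of $k$ or $k-1$ faces is a \textit{stock}.

\medskip\noindent
{\bf Step 4: joining two faces.}
Call a face \textit{local} if it lies in the union of one base cluster and at most one other cluster, which is small or single. We describe an operation, a \textit{join}, which turns two vertex-disjoint local faces $C,C'$ into a face containing $V(C)\cup V(C')$. It adds at most $2\ell+2$ red edges. Apart from $C$ and $C'$ it destroys only spare faces, and in total it takes at most one face from each stock. We claim that it is available as long as the total number of joins is at most
$$N=\min\{k/2,\ \lambda n/(8\ell+8)\}.$$

Take an arc $(x,x^+)$ of $C$ and an arc $(y,y^+)$ of $C'$. We first build a route from $x$ to $y^+$. Among the paths given by (a), discard those which contain a red edge used earlier, or an inner vertex in a single cluster or in a cluster meeting $C\cup C'$. When we later build a route from $y$ to $x^+$, we also discard paths meeting the at most $\ell$ clusters of the first route. In both cases the number of remaining paths is at least
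$$\lambda n-(2\ell+2)N-t-2\delta n(\ell+4)\ \ge\ \lambda n/2-t.$$
As $n$ is large, two of them, $Q_0$ and $Q_1$, have the same length, and their inner vertices run through the same sequence of clusters. This sequence is nonempty because $G$ is simple.

Let $K_1$ be the first cluster of the sequence, and let $K_{j+1}$ be the cluster following the last occurrence of $K_j$, as long as there is one. This gives distinct clusters $K_1,\dots,K_p$ with $p\le\ell$, the \textit{clusters of the route}. Each of $Q_0,Q_1$ contains an edge from $x$ to $K_1$, an edge from $K_j$ to $K_{j+1}$ for each $j<p$, and an edge from $K_p$ to $y^+$. Select these $p+1$ edges alternately from $Q_0$ and $Q_1$. They form a matching with exactly two ends in each $K_j$. Build the second route in the same way, and let $M$ be the union of the two matchings.

For each cluster of the two routes choose one of its spare faces, treating the base clusters first. For a small cluster, use a partner which meets neither $C\cup C'$ nor a face chosen before. At most $2\ell+1<L$ partners are excluded, so this is possible. Let $\A$ consist of $C$, $C'$ and the chosen faces. They are pairwise vertex-disjoint, each contains exactly two ends of $M$, and $M$ links them in a ring.

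Traverse the routes from $x$ to $y^+$ and from $y$ to $x^+$. On each face of $\A$, give the sign $+$ to the vertex where we arrive and $-$ to the vertex where we leave. Glue $M$ to $\A$. The result is a face system. The positive segments of $\A$ and the negative segments of $M$ form a single new face. The positive segment of $C$ runs from $x^+$ to $x$ and so contains all of $V(C)$, and likewise for $C'$. This proves the claim.

\medskip\noindent
{\bf Step 5: the frame.}
Let $\{s\}$ be a single cluster, and let $P,P'$ be two of its partners. Join a spare face of $P$ and a spare face of $P'$. On the new face, $P$ and $P'$ are the vertex sets of two subpaths. By Lemma \ref{l:star}, insert $s$ into this face with $t+1$ blue edges to $P$ and $t+1$ blue edges to $P'$. This gives $t$ faces through $s$ inside $P\cup\{s\}$ and $t$ such faces inside $P'\cup\{s\}$. They are local, and we call them the spare faces of $\{s\}$. Do this for every single cluster. Our subgraph is now spanning.

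Let $V_1,V_2,\dots$ be the clusters, and choose $\eta>0$ so small that $t+t^2\lceil\eta n\rceil\le N$ and $\eta n\le k/2-2$. Any two distinct clusters have vertex-disjoint spare faces, since small and single clusters have spare faces in at least two partners. For $i<j$, join such faces of $V_i$ and $V_j$ once if one of the two clusters is single, and $\lceil\eta n\rceil$ times otherwise. Let $\F_{ij}$ be the set of faces so created. Later joins do not affect them.

At most $N$ joins are made in total, so at least $\eta n$ faces remain in each stock. Routes avoid single clusters, so a single cluster loses at most $t-1$ of its spare faces. Thus spare faces never run out. Let $\F_{ii}$ be the set of remaining spare faces of $V_i$. Both conditions of Definition \ref{d:frame} hold, and we have a $(t,\eta)$-frame.
\end{proof}

\section{A reformulation of the conjecture}

Only Step 4, through property (a), needs more than linear minimum degree. The next result explains why some such assumption is to be expected.

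\begin{thm}\label{t:degree}
Conjecture \ref{c:main} is equivalent to the following statement: for every $\alpha>0$, every sufficiently large $2$-connected $n$-vertex graph of minimum degree at least $\alpha n$ has a strong embedding in an orientable surface.
\end{thm}

\begin{proof}
The conjecture clearly implies the statement. Conversely, let $H$ be $2$-connected with $p$ vertices. For each vertex $v$ choose an incident edge $e_v$, and add a clique $K_v$ consisting of $v$ and $q-1$ new vertices. Move the end $v$ of $e_v$ to one of these new vertices. The resulting graph $G$ arises from a subdivision of $H$ by adding ears, so it is $2$-connected. It has $pq$ vertices and minimum degree at least $q-1$. For large $q$, the statement with $\alpha=1/(2p)$ gives a face system of $G$.

All edges leaving $K_v$, except $e_v$, are incident with $v$. A cycle therefore uses at most three, and hence zero or two, of the edges leaving $K_v$. Discard the faces inside the cliques and contract each clique. We obtain an oriented double cover of $H$.

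Consider the rotation at $v$ in $G$. A face which reaches $v$ from outside $K_v$ and continues along an edge of $K_v$ must leave $K_v$ through $e_v$, and exactly one face does so. Similarly, the only face which reaches $v$ along an edge of $K_v$ and then leaves $K_v$ at $v$ is the face entering through $e_v$. So the edges of $K_v$ at $v$ form one interval of the rotation. The rotation at $v$ in $H$ is obtained by replacing this interval by $e_v$, and thus has one orbit. Hence $H$ has a face system.
\end{proof}

The graphs in this proof have edge cuts of bounded size. Two intermediate questions remain.

\begin{prob}
Does Theorem \ref{main} extend to $2$-connected graphs which are $\alpha n$-edge-connected?
\end{prob}

\begin{prob}
Is there a constant $k$ such that every $k$-connected graph has a strong embedding?
\end{prob}

\end{document}
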